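\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ka}{\kappa}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cheong--Huang formula]{A short proof of the Cheong--Huang formula for random $p$-adic matrices with a fixed residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

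\begin{abstract}
Let $P(t)$ be a non-constant monic polynomial over the ring $\Zp$ of $p$-adic integers, and let $X$ be a Haar-random $n \times n$ matrix over $\Zp$ with a prescribed residue modulo $p$. Cheong and Huang determined the distribution of the cokernel of $P(X)$ as a module over $R = \Zp[t]/(P(t))$, using minimal resolutions and a noncommutative Weierstrass preparation theorem. We give a short proof of their formula, for every $P(t)$ and every residue, from Nakayama's lemma and linear algebra. The point is that whether the columns of $X - tI_n$ generate a given submodule $K \subset R^n$ is decided modulo $pK$, and modulo $pK$ each column is uniformly distributed on a coset. The same observation proves their universality theorem without the moment method, and extends it to all residues.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $n$ a positive integer, and let $\M_n(\Zp)$ be the ring of $n \times n$ matrices over the $p$-adic integers. For $A \in \M_n(\Fp)$, we put
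\[\M_n(\Zp)_A := \{X \in \M_n(\Zp) : X \equiv A \pmod p\}.\]
Unless we say otherwise, this set carries the Haar measure of $\M_n(\Zp)$ conditioned on $X \equiv A \pmod p$. The study of cokernels of its random elements begins with the following result \cite[p.235]{FW}.

\begin{thm}[Friedman and Washington]\label{FW}
Let $G$ be a finite abelian $p$-group and $r := \dim_{\Fp}(G/pG)$. If $A \in \M_n(\Fp)$ has rank $n-r$, then
\[\underset{X \in \M_n(\Zp)_A}{\Prob}(\cok(X) \simeq G) = \frac{p^{r^2}}{|\Aut(G)|}\prod_{i=1}^{r}(1-p^{-i})^2.\]
\end{thm}

Now fix a non-constant monic polynomial $P(t) \in \Zp[t]$. The cokernel of $P(X)$ is a module over $R := \Zp[t]/(P(t))$, on which $t$ acts through $X$. Cheong and Kaplan \cite{CK} conjectured an analogue of Theorem \ref{FW} for this module when $P(t)$ is square-free modulo $p$. Cheong and Huang \cite{CH} proved the conjecture as a case of a formula valid for every $P(t)$.

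To state the formula, factor the reduction of $P(t)$ modulo $p$ as
\[\bar P(t) = \bar P_1(t)^{e_1} \cdots \bar P_l(t)^{e_l},\]
with distinct monic irreducible $\bar P_j(t) \in \Fp[t]$ and $e_j \geq 1$. Let $\ka_j := \Fp[t]/(\bar P_j(t))$ and $q_j := |\ka_j|$. For a finite $R/pR$-module $M$, let
\[u_j(M) := \dim_{\ka_j}\big(\bar P_j(t)^{e_j-1}M/\bar P_j(t)^{e_j}M\big),\]
which is the number of summands $\Fp[t]/(\bar P_j(t)^{e_j})$ in the primary cyclic decomposition of $M$. Throughout, a finite module means one with finitely many elements. The next theorem is the main result of \cite{CH}; it combines Theorem 1.7 and Proposition 1.10 of that paper.

\begin{thm}[Cheong and Huang]\label{main}
Let $G$ be a finite $R$-module, and let $A \in \M_n(\Fp)$ satisfy $\cok(\bar P(A)) \simeq_R G/pG$. If
\begin{equation}\label{cond}
|\Hom_R(G,\ka_j)| = |\Ext^1_R(G,\ka_j)| \quad \text{for } 1 \leq j \leq l,
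\end{equation}
then
\begin{equation}\label{formula}
\underset{X \in \M_n(\Zp)_A}{\Prob}(\cok(P(X)) \simeq_R G) = \frac{|\Aut_R(G/pG)|}{|\Aut_R(G)|}\prod_{j=1}^{l}\prod_{i=1}^{u_j(G/pG)}(1-q_j^{-i}).
\end{equation}
If \eqref{cond} fails, then no $X \in \M_n(\Zp)$ satisfies $\cok(P(X)) \simeq_R G$.
\end{thm}

The purpose of this paper is to give a short, self-contained proof of Theorem \ref{main}. The argument also shows that only a submatrix of $X$ needs to be Haar-random.

\begin{thm}\label{main2}
Let $G$ and $A$ be as in Theorem \ref{main}. Choose $S, T \subset \{1,\dots,n\}$ so that the rows of $\bar P(A)$ with index outside $S$ are linearly independent, and so are its columns with index outside $T$. Give $\M_n(\Zp)_A$ any probability measure under which the $S \times T$ submatrix of $X$ is Haar-random in its residue class and independent of the family of all other entries. Then the probability that $\cok(P(X)) \simeq_R G$ is the right-hand side of \eqref{formula} if \eqref{cond} holds, and $0$ if it fails.
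\end{thm}

\begin{rmk}
Let $r := \dim_{\Fp}(G/pG)$. The universality theorem \cite[Theorem 1.8]{CH} concerns residues of the form
\[A = \begin{bmatrix} J & * \\ 0 & J' \end{bmatrix}\]
with $J \in \M_{n-r}(\Fp)$ and $\bar P(J)$ invertible. There $X$ has independent entries, its last $r \times r$ diagonal block is Haar-random, and one conditions on $X \equiv A \pmod p$. This conditioning keeps the entries independent, and $\bar P(J)$ is the top-left block of $\bar P(A)$. Hence that theorem follows from Theorem \ref{main2} with $S = T = \{n-r+1,\dots,n\}$.

Since $\bar P(A)$ has rank $n-r$, we can take $|S| = |T| = r$ in Theorem \ref{main2} for \emph{every} $A$. This includes residues that are not conjugate to one of the above form, such as a nonzero nilpotent $2 \times 2$ matrix when $P(t) = t$.
\end{rmk}

\subsection{Relation to earlier works}
Cases of Theorem \ref{main} with $\bar P(t)$ square-free were proved in \cite{CH21}, in \cite{CK} (factors of degree at most $2$), and in \cite{CLS} (irreducible $\bar P(t)$). The only proof of the general case that we know is that of \cite{CH}. It first computes the cokernel distribution of a Haar-random matrix over a complete local ring, and shows how to condition on a residue. It then transfers the answer to the matrices $X - tI_n$ by a measure-preserving change of variables. This is the hard step, and it rests on a Weierstrass preparation theorem over $\M_n(\Zp)$. The universality theorem is deduced afterwards from the work of Sawin and Wood \cite{SW} on the moment problem.

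Several of our ingredients come from these and related works. The passage from $P(X)$ to $X - tI_n$ is due to Lee \cite{Lee}. Sorting matrices by their images, and counting the images through surjections, goes back to \cite{CL, FW} and is applied to Haar-random matrices over local rings in \cite[\S 3]{CH}. The exact sequence in Lemma \ref{ext} is used in the same way by Cheong and Yu \cite[Lemma 2.2]{CY}. The count of lifts in Lemma \ref{count}, and the fact that $\Zp^n$ maps onto every quotient of the cokernel of $X - tI_n$, appear in the moment calculation of \cite[\S 7]{CH}. In \S\ref{proofimage}, Step 1 is a moment computation of the kind used by Wood \cite{Woo}, and Step 2 is a linear version of Gasch\"utz's count of lifts of generators \cite{Gas}. The proof of Theorem \ref{main2} is close in spirit to arguments of Lvov, who replaces columns by uniform ones up to a small error \cite{LvA} and passes from columns to rows by transposing \cite{LvB}. We prove what we need of all this, so no result from these papers is assumed.

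\subsection{Method and outline of the paper}
What we add is the observation that no change of variables is needed if the image is fixed first. Let $K \subset R^n$ be a candidate for the image of $X - tI_n$. Whether $K$ is the image depends only on the columns modulo $pK$. The random part of a column ranges over $p\Zp^n$, which is usually a very thin subgroup of $pR^n$. However, $\Zp^n + K = R^n$, so this subgroup fills out $pR^n/pK$ (Lemma \ref{equi}). What is left is the probability that a square matrix over a finite field, with some rows fixed and the others uniform, is invertible.

In \S\ref{reduction}, we count the candidates $K$ and reduce Theorem \ref{main} to a formula for the probability of each. We prove that formula in \S\ref{imagesec}, and Theorem \ref{main2} in \S\ref{univ}.

\section{Proof of Theorem \ref{main} from the distribution of the image}\label{reduction}

The ring $R$ is free of finite rank over $\Zp$, so every maximal ideal of $R$ contains $p$. The maximal ideals are therefore the kernels $\m_j$ of the maps $R \to \ka_j$. By Nakayama's lemma, a subset of a finitely generated $R$-module $M$ generates $M$ if and only if it spans $M/\m_jM$ for every $j$. In particular, generation can be tested in $M/pM$.

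\subsection{Linearization}
We write $t$ also for its class in $R$, and regard $\Zp^n$ as a subgroup of $R^n$. For $X \in \M_n(\Zp)$, let
\[K_X := (X - tI_n)R^n.\]
The surjection $\Zp[t]^n \to \Zp^n$ given by $\sum_i t^iv_i \mapsto \sum_i X^iv_i$ is $\Zp[t]$-linear when $t$ acts on the target through $X$. Its kernel is $(X - tI_n)\Zp[t]^n$, because it kills this submodule and $t^iv \equiv X^iv$ modulo it. Reducing modulo $P(t)$, we get Lee's isomorphism
\begin{equation}\label{lin}
R^n/K_X \simeq_R \cok(P(X)),
\end{equation}
which matches the classes of each $v \in \Zp^n$ on the two sides. For $X \in \M_n(\Zp)_A$, the submodule
\[N := K_X + pR^n\]
depends only on $A$, and \eqref{lin} modulo $p$ gives
\begin{equation}\label{linp}
R^n/N \simeq_R \cok(\bar P(A)) \quad\text{and}\quad \Zp^n + N = R^n.
\end{equation}

\subsection{The candidates for the image}

\begin{defn}
An $R$-submodule $K \subset R^n$ of finite index is \textbf{admissible} if $K + pR^n = N$.
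\end{defn}

By \eqref{lin}, a matrix $X \in \M_n(\Zp)_A$ has $\cok(P(X)) \simeq_R G$ exactly when $K_X$ is one of the admissible submodules with quotient $G$.

\begin{lem}\label{count}
For $G$ and $A$ as in Theorem \ref{main}, the number of admissible $K$ with $R^n/K \simeq_R G$ is
\[\frac{|\Aut_R(G/pG)|\,|pG|^n}{|\Aut_R(G)|}.\]
\end{lem}

\begin{proof}
Each such $K$ is the kernel of exactly $|\Aut_R(G)|$ surjective $R$-linear maps $F : R^n \to G$. For any surjection $F$, the induced map $R^n \to G/pG$ has kernel $\ker(F) + pR^n$. Thus $\ker(F)$ is admissible if and only if $F$ lifts a surjection $R^n \to G/pG$ with kernel $N$. Since $R^n/N \simeq_R G/pG$, there are $|\Aut_R(G/pG)|$ surjections of the latter kind. Each has $|pG|^n$ lifts $R^n \to G$, and every lift is surjective by Nakayama's lemma.
\end{proof}

\begin{lem}\label{ext}
If $R^n/K \simeq_R G$, then \eqref{cond} holds if and only if $\dim_{\ka_j}(K/\m_jK) = n$ for all $j$.
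\end{lem}

\begin{proof}
In the exact sequence of $\ka_j$-vector spaces
\[0 \to \Hom_R(G,\ka_j) \to \Hom_R(R^n,\ka_j) \to \Hom_R(K,\ka_j) \to \Ext^1_R(G,\ka_j) \to 0,\]
the two middle terms have dimensions $n$ and $\dim_{\ka_j}(K/\m_jK)$.
\end{proof}

It remains to find the probability of a single candidate. The following is proved in \S\ref{imagesec}.

\begin{prop}\label{image}
Let $K$ be admissible, with $\dim_{\ka_j}(K/\m_jK) = n$ for all $j$, and let $G := R^n/K$. Then
\[\underset{X \in \M_n(\Zp)_A}{\Prob}(K_X = K) = \frac{1}{|pG|^n}\prod_{j=1}^{l}\prod_{i=1}^{u_j(G/pG)}(1-q_j^{-i}).\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{image}]
If \eqref{cond} holds, then by Lemma \ref{ext} the proposition applies to every $K$ counted in Lemma \ref{count}. Multiplying the two formulas gives \eqref{formula}.

For the last assertion, suppose that $\cok(P(X)) \simeq_R G$ for some $X$. By \eqref{lin}, the endomorphism $X - tI_n$ of $R^n$ has finite cokernel. As $R^n$ is free of finite rank over $\Zp$, this endomorphism is injective. Hence $K_X \simeq_R R^n$, and Lemma \ref{ext} gives \eqref{cond}.
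\end{proof}

\section{Proof of Proposition \ref{image}}\label{imagesec}

\subsection{Equidistribution modulo $pK$}
The following lemma takes the place of the preparation theorem. For Theorem \ref{main}, we only need the case $V = \Zp^n$, which is allowed by \eqref{linp}.

\begin{lem}\label{equi}
Let $K$ be admissible, and let $V \subset R^n$ be a $\Zp$-submodule with $V + N = R^n$. If $v$ is Haar-random in $V$, then the class of $pv$ is uniform in the finite group $pR^n/pK$.
\end{lem}

\begin{proof}
We have $V + K + pR^n = R^n$, so $V + K = R^n$ by Nakayama's lemma over $\Zp$. Therefore $v \mapsto pv$ is a $\Zp$-linear surjection $V \to pR^n/pK$. Its fibers are translates of one another, so they have equal measure.
\end{proof}

\subsection{The image modulo $p$}
Let $\bar R := R/pR$ and $\bar N := N/pR^n$, so that $\bar N \subset \bar R^n$ is generated by the columns of $A - tI_n$.

\begin{lem}\label{rank}
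For each $j$, we have $\dim_{\ka_j}(\bar N/\m_j\bar N) = n - u_j(R^n/N)$.
\end{lem}

\begin{proof}
By the Smith normal form of $A - tI_n$ over $\Fp[t]$, we have $\bar N = f_1\bar R \oplus \cdots \oplus f_n\bar R$ in a suitable basis of $\bar R^n$, with $f_i \in \Fp[t]$. Replacing $f_i$ by $\gcd(f_i,\bar P)$, we may assume that $f_i$ divides $\bar P$. Then
\[R^n/N \simeq_R \bigoplus_{i=1}^n \Fp[t]/(f_i) \quad\text{and}\quad \bar N \simeq_R \bigoplus_{i=1}^n \Fp[t]/(\bar P/f_i).\]
So $u_j(R^n/N)$ counts the $i$ with $\bar P_j^{e_j} \mid f_i$, while $\dim_{\ka_j}(\bar N/\m_j\bar N)$ counts the $i$ with $\bar P_j \mid \bar P/f_i$. Each $i$ satisfies exactly one of these conditions.
\end{proof}

\subsection{The probability of a given image}\label{proofimage}

\begin{proof}[Proof of Proposition \ref{image}]
Write $X = X_0 + pB$, where $X_0$ is a fixed lift of $A$ and $B$ is Haar-random in $\M_n(\Zp)$. The columns $z_1,\dots,z_n$ of $X - tI_n$ are independent random elements of $N$. By Lemma \ref{equi}, the class of each $z_i$ in $N/pK$ is uniform on a fixed coset of $pR^n/pK$. We need the probability that the $z_i$ lie in $K$ and generate it.

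\smallskip
\emph{Step 1: the columns lie in $K$.} Since $N = K + pR^n$, the group $pR^n/pK$ maps onto $N/K = pG$. So each $z_i$ is uniform in $N/K$, and
\[\Prob(z_1,\dots,z_n \in K) = |pG|^{-n}.\]
Condition on this event, and put $L := K \cap pR^n$. The $z_i$ are still independent, and the class of each in $K/pK$ is now uniform on a fixed coset of $L/pK$.

\smallskip
\emph{Step 2: the columns generate $K$.} This happens if and only if they span the $n$-dimensional space $E_j := K/\m_jK$ for every $j$. Let $W_j$ be the image of $L$ in $E_j$. Reduction modulo $pR^n$ identifies $K/L$ with $\bar N$, and hence $E_j/W_j$ with $\bar N/\m_j\bar N$. It follows that the $z_i$ always span $E_j/W_j$. Since $R^n/N = G/pG$, it also follows from Lemma \ref{rank} that $W_j$ has dimension $u_j := u_j(G/pG)$.

The $R$-linear map $L/pK \to W_1 \times \cdots \times W_l$ is surjective. Indeed, it is onto each factor, and for each $j$ the Chinese remainder theorem gives an element of $R$ acting as $1$ on $W_j$ and as $0$ on the other factors. Therefore the images $z_{ij}$ of $z_i$ in $E_j$, for $1 \leq i \leq n$ and $1 \leq j \leq l$, are mutually independent, and each $z_{ij}$ is uniform on a fixed coset of $W_j$.

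Choose a basis of $E_j$ whose last $u_j$ vectors span $W_j$, and form the $n \times n$ matrix over $\ka_j$ with columns $z_{1j},\dots,z_{nj}$. Its first $n-u_j$ rows are fixed, and they are linearly independent because the $z_i$ span $E_j/W_j$. Its last $u_j$ rows are independent and uniform in $\ka_j^n$. Adding these rows one at a time, we see that the matrix is invertible with probability
\[\prod_{s=n-u_j}^{n-1}(1-q_j^{s-n}) = \prod_{i=1}^{u_j}(1-q_j^{-i}).\]
We multiply over $j$, and then by the probability in Step 1, to obtain the result.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{rmk}
The argument applies without change to the cokernel of $Z_0 + pB$ for any $Z_0 \in \M_n(R)$. One takes $N := Z_0R^n + pR^n$, lets the columns of $B$ be independent and Haar-random in any $V$ as in Lemma \ref{equi}, and uses in Lemma \ref{rank} a lift of $Z_0 \bmod p$ to $\M_n(\Fp[t])$. The choice $V = R^n$ gives the formula for Haar-random matrices over $R$ in \cite[Theorem 2.3]{CH}. The choice $V = \Zp^n$, with any $Z_0 \equiv A - tI_n \pmod p$, gives the equidistribution result \cite[Theorem 2.4]{CH}.
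\end{rmk}

\section{Proof of Theorem \ref{main2}}\label{univ}

Write $[n] := \{1,\dots,n\}$, and fix a lift $X_0 \in \M_n(\Zp)$ of $A$. For $S, T \subset [n]$, let
\[X_{S,T} := X_0 + pB,\]
where $B$ is Haar-random among the matrices in $\M_n(\Zp)$ that vanish outside $S \times T$. We shall enlarge first $S$ and then $T$ to $[n]$.

\begin{lem}\label{enlarge}
Suppose that the rows of $\bar P(A)$ with index outside $S$ are linearly independent. Then for every $T \subset [n]$ and every $R$-submodule $K \subset R^n$ of finite index, the probability that $K_X = K$ is the same for $X = X_{S,T}$ and for $X = X_{[n],T}$.
\end{lem}

\begin{proof}
We may assume that $K$ is admissible, since otherwise both probabilities are $0$. Let $V \subset \Zp^n$ consist of the vectors supported on $S$. By hypothesis, the image of $\bar P(A)$ projects onto $\Fp^{[n] \setminus S}$, so $V$ maps onto $\cok(\bar P(A))$. By \eqref{linp}, this says that $V + N = R^n$. Applying Lemma \ref{equi} to $V$ and to $\Zp^n$, we see that the columns of $X - tI_n$ have the same joint distribution modulo $pK$ in the two models. By Nakayama's lemma, these classes decide whether $K_X = K$.
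\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal{E}$ be the set of $X \in \M_n(\Zp)$ with $\cok(P(X)) \simeq_R G$. If $p^{k-1}G = 0$, then membership in $\mathcal{E}$ depends only on $X$ modulo $p^k$. Indeed, a finitely generated $R$-module $M$ with $M/p^kM \simeq_R G$ has $p^{k-1}M = p^kM$, and so $p^{k-1}M = 0$. We may thus condition on the entries outside $S \times T$ modulo $p^k$, and assume that $X = X_{S,T}$ for some lift $X_0$. By Theorem \ref{main}, it suffices to prove
\begin{equation}\label{two}
\Prob(X_{S,T} \in \mathcal{E}) = \Prob(X_{[n],T} \in \mathcal{E}) = \Prob(X_{[n],[n]} \in \mathcal{E}).
\end{equation}
The first equality follows by summing Lemma \ref{enlarge} over the $K$ with $R^n/K \simeq_R G$.

For the second, we claim that $\mathcal{E}$ is also a union of sets $\{X : K_{X^\top} = K\}$ with $K$ of finite index, where $X^\top$ is the transpose of $X$. Let $X \in \mathcal{E}$. Then $\det P(X^\top) = \det P(X) \neq 0$, so $K_{X^\top}$ has finite index by \eqref{lin}. If $K_{Y^\top} = K_{X^\top}$, then $X^\top - tI_n$ and $Y^\top - tI_n$ have the same image, and both are injective because their cokernel is finite. Hence $Y^\top - tI_n = (X^\top - tI_n)U$ for some $U \in \GL_n(R)$. Transposing gives $K_Y = U^\top K_X$, so $Y \in \mathcal{E}$, which proves the claim.

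The rows of $\bar P(A^\top) = \bar P(A)^\top$ with index outside $T$ are linearly independent. So we may apply Lemma \ref{enlarge} with $(A^\top, X_0^\top, T, [n])$ in place of $(A, X_0, S, T)$. It shows that each set $\{X : K_{X^\top} = K\}$ in the claim has the same probability for $X_{[n],T}$ and for $X_{[n],[n]}$. These sets are disjoint and there are countably many of them, so summing over them gives the second equality in \eqref{two}.
\end{proof}

\end{document}
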